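\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\A{{\mathbb{A}}} \def\F{{\mathbb{F}}} \def\cO{{\mathcal{O}}}
\def\cC{{\mathcal{C}}} \def\cG{{\mathcal{G}}} \def\cM{{\mathcal{M}}}
\def\cQ{{\mathcal{Q}}}
\DeclareMathOperator{\FB}{FB} \DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length} \DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val} \DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section] \newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition} \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition} \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark} \newtheorem{rmk}[thm]{Remark}

\title{On the F-blowups of strongly F-regular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The F-blowups of a variety in characteristic $p>0$ are the universal
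flattenings of its iterated Frobenius morphisms. Yasuda asked whether they
stabilize, or are at least dominated by one modification. This is true for
strongly F-regular surfaces. We show that it fails for strongly F-regular
threefolds in every prime characteristic: there are isolated singularities
$uv=f(x,y)$ whose F-blowups extract infinitely many divisors. The proof rests
on a criterion for boundedness in terms of Fitting ideals
(Theorem \ref{criterion}). We also extend the known unboundedness for cones
over elliptic curves to cones over pointed curves of any positive genus.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a variety over an algebraically closed field $k$ of characteristic
$p>0$. Yasuda \cite{Y1} defined the $e$-th F-blowup $\FB_e(X)$ as the universal
birational flattening of $F^e_*\cO_X$. He asked whether the sequence
$\FB_1(X),\FB_2(X),\dots$ stabilizes, and whether it is at least
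\emph{bounded}, that is, dominated by a single modification of $X$
\cite[Question 1.3]{Y1}. When it stabilizes, it singles out a canonical
birational model of $X$.

Both answers are affirmative for normal toric varieties and tame quotient
singularities (\cite{Y1}, \cite{TY}; see also \cite{LY}), and for F-pure
singularities of finite F-representation type \cite[Example 6.3]{Y2}. Hara
\cite{Ha1} proved that the F-blowups of a strongly F-regular surface
singularity are eventually the minimal resolution. On the other hand,
Hara, Sawada and Yasuda \cite{HSY} and Hara \cite{Ha2} found that both answers
are negative for certain simple elliptic singularities. These are not even
rational singularities. To our knowledge, the question has remained open for
strongly F-regular singularities of dimension at least three.

We answer it negatively. If $p$ is odd, the F-blowup sequence of the strongly
F-regular compound $A_2$ singularity
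$$uv=y(y-x^2)(y-\lambda x^2),\qquad \lambda\ne0,1,$$
is unbounded, and the same holds with any odd number $\ge3$ of parabolas
(Theorem \ref{odd}). If $p=2$, we obtain an example $uv=f(x,y)$ in which $f$
is a product of six linear forms (Theorem \ref{two}). In these examples the
number of exceptional divisors on the normalization of $\FB_e(X)$ tends to
infinity with $e$. By Hara's theorem, three is the least possible dimension.
Our threefold in characteristic two needs a transcendental coefficient. Over
the single field $\overline{\F}_2$ we obtain examples only from dimension four
on (Theorem \ref{main}).

We first characterize the hypersurfaces $uv=f(x,y)$ with bounded F-blowups
(Theorem \ref{criterion}). As a consequence, boundedness forces certain
colengths of Hilbert--Kunz type to be independent of a parameter
(Corollary \ref{colength}), and this is what fails in characteristic two.
For odd $p$ we show that boundedness passes from $uv=f$ to the double cover
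$z^2=f$ (Proposition \ref{transfer}). We then prove that the section ring of a
point on any curve of positive genus has unbounded F-blowups
(Theorem \ref{cone}). The case of genus one is due to \cite{HSY} and
\cite{Ha2}, and we follow their method of pulling $F^e_*\cO$ back to the
resolution of the cone. In higher genus, a degree count (Lemma \ref{torsion})
takes the place of their explicit description of $F^e_*\cO$ on an elliptic
curve.

\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $q=p^e$
with $e\ge1$. A variety is an integral separated $k$-scheme of finite type,
and a modification is a proper birational morphism of varieties. A
modification $\mu\colon Y\to X$ \emph{flattens} a coherent sheaf $\cM$ if the
torsion-free pullback $\mu^*\cM/\text{torsion}$ is locally free. It then
flattens every direct summand of $\cM$. There is a universal flattening. It is
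the blowup of the \emph{determinant ideal} of $\cM$, namely the image of
$\bigwedge^r\cM$ in $\bigwedge^r\cM\otimes k(X)\cong k(X)$, where $r$ is the
rank of $\cM$; see \cite[Section 2.1]{HSY}.

\begin{dfn}[\cite{Y1}, \cite{Y2}]
The \emph{$e$-th F-blowup} $\FB_e(X)$ is the universal flattening of
$F^e_*\cO_X$. The F-blowup sequence is \emph{bounded} if one modification of
$X$ dominates all the $\FB_e(X)$. It \emph{stabilizes} if the natural
birational map $\FB_{e+1}(X)\dashrightarrow\FB_e(X)$ is an isomorphism for all
$e\gg0$.
\end{dfn}

A sequence that stabilizes is bounded. If $X$ is F-pure, then $\FB_{e+1}(X)$
dominates $\FB_e(X)$ for all $e$ \cite[Theorem 1.2]{Y2}.

We say that a divisorial valuation of $k(X)$ \emph{appears} on a modification
$Y$ if its center on $Y$ has codimension one. It then appears on every
modification dominating $Y$. It is \emph{exceptional} if its center on $X$ has
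codimension at least two. Only finitely many exceptional valuations appear on
a given $Y$.

Let $S$ be a polynomial ring over $k$, let $0\ne f\in S$, and put
$$R=S[u,v]/(uv-f),\qquad X_f=\Spec R.$$
Then $R$ is a subring of $R_u=S[u^{\pm1}]$. It is graded by $R_n=Su^n$ and
$R_{-n}=Sv^n=Sf^nu^{-n}$ for $n\ge0$. The next two lemmas are standard. The
second expresses $F^e_*R$ through Kn\"orrer's matrix factorizations \cite{Kn},
as in the work of Alhazmy and Katzman \cite{AK}.

\begin{lem}\label{sfr}
The ring $R$ is strongly F-regular.
\end{lem}

\begin{proof}
Since $R_u$ is regular, by \cite[Theorem 3.3]{HH} it is enough to find a
$p^{-e}$-linear map $\psi\colon R\to R$ with $\psi(u)=1$. As $S$ is strongly
F-regular, for some $e$ there is a $p^{-e}$-linear map $\phi\colon S\to S$ with
$\phi(f)=1$. Define $\psi$ on $S[u^{\pm1}]$ by
$\psi(su^n)=\phi(fs)u^{(n-1)/q}$ if $n\equiv1\pmod q$, and $\psi(su^n)=0$
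otherwise. For $a\ge1$ we have $\psi(sv^{aq-1})=\phi(s)v^a$. Hence
$\psi(R)\subseteq R$.
\end{proof}

The $S$-module $F^e_*S$ is free of rank $N=q^{\dim S}$. Fix a basis. For
$0<j<q$, let $A_{q,j}$ be the matrix of multiplication by $F^e_*f^j$, so that
$$A_{q,j}A_{q,q-j}=f\cdot\mathrm{Id}.\eqno(1.1)$$
We write $I_r(A)$ for the ideal of $r\times r$ minors of a matrix $A$, with
$I_0(A)=S$.

\begin{lem}\label{decomp}
For $0\le j<q$ put $M_j=F^e_*\bigl(\bigoplus_{n\equiv-j\,(q)}R_n\bigr)$, so that
$F^e_*R=\bigoplus_jM_j$. Then $M_0\cong R^N$, and for $j>0$ we have
$$M_j\cong R^N+u^{-1}A_{q,j}R^N\subseteq R_u^N.$$
In particular, the determinant ideal of $M_j$ is
$\sum_{r=0}^Nu^{-r}I_r(A_{q,j})R$.
\end{lem}

\begin{proof}
For $j>0$, the $R$-module $M_j$ is generated by $F^e_*(Su^{q-j})$ and
$F^e_*(Sv^j)$. A basis of the former over $S$ is a basis of $(M_j)_u$ over
$R_u$, and $v^j=u^{-q}f^ju^{q-j}$. This gives the formula. Likewise, a basis of
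$F^e_*S$ generates $M_0$ and is a basis of $(M_0)_u$. For the last assertion,
take the maximal minors of $(\mathrm{Id}\mid u^{-1}A_{q,j})$.
\end{proof}

\section{A criterion for boundedness}

In this section $S=k[x,y]$. We use the following elementary fact. If $A$ is a
nonsingular square matrix over a local domain and all the ideals $I_r(A)$ are
principal, then $A$ is equivalent to a matrix $\diag(d_1,\dots,d_N)$ with
$d_1\mid d_2\mid\cdots\mid d_N$. For $A=A_{q,j}$, every $d_r$ divides $f$ by
(1.1).

\begin{thm}\label{criterion}
The following conditions on $0\ne f\in k[x,y]$ are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The F-blowup sequence of $X_f$ is bounded.
\item Only finitely many exceptional valuations appear on the F-blowups of
$X_f$, taken all together.
\item There is a modification $T\to\A^2$ on which all the ideals
$I_r(A_{q,j})$ become invertible.
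\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (i) implies (ii). Assume (ii). Let $W$ be the set of
divisorial valuations of $k(x,y)$ that are centered at a closed point of $\A^2$
and appear on the blowup of some $I_r(A_{q,j})$. We claim that $W$ is finite.

Suppose that $w\in W$ appears on the blowup of $I_r=I_r(A_{q,j})$. Then there
are $a,a'\in I_r$ of value $w(I_r)$ such that the residue of $a/a'$ is
transcendental over $k$. Let $b_1\le\dots\le b_N$ be the values of the
elementary divisors of $A_{q,j}$ over the valuation ring of $w$. Thus
$w(I_i)=b_1+\dots+b_i$ and $0\le b_i\le w(f)$. Extend $w$ to $k(x,y,u)$ by
$$\tilde w\Bigl(\sum_i c_iu^i\Bigr)=\min_i\{w(c_i)+ib_r\}.$$
Then $\tilde w(u)\ge0$ and $\tilde w(v)\ge0$. So $\tilde w$ has a center on
$X_f$, and this center lies in a one-dimensional fiber of $X_f\to\A^2$.

The number $\tilde w(u^{-i}I_i)=\sum_{l\le i}(b_l-b_r)$ is minimal for $i=r-1$
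and for $i=r$. Choose $a''\in I_{r-1}$ of value $w(I_{r-1})$. Then $a/u^r$,
$a'/u^r$ and $a''/u^{r-1}$ are elements of minimal value in the determinant
ideal of $M_j$. The residue of $a/(a''u)$ is transcendental over the residue
field of $w$. Hence the residues of $a/a'$ and $a/(a''u)$ are algebraically
independent over $k$. It follows that $\tilde w$ appears on the blowup of that
ideal, and so on $\FB_e(X_f)$. Since $\tilde w$ is exceptional and determines
$w$, the claim follows from (ii).

Choose a normal modification $T$ of $\A^2$ on which every $w\in W$ appears.
Suppose that the birational map from $T$ to the blowup of some $I_r(A_{q,j})$
is undefined at a point. By Zariski's main theorem, the total transform of
that point contains a curve. This gives an element of $W$ whose center on $T$
is a point, which is impossible. Thus (iii) holds.

Finally assume (iii), with $T$ normal. Locally on $T$, the matrix $A_{q,j}$ is
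equivalent to $\diag(d_1,\dots,d_N)$, where $d_r$ is a local equation of a
Cartier divisor $D$ on $T$ with $0\le D\le\operatorname{div}_T(f)$. There are
only finitely many such $D$. Choose a modification $Y$ of $X_f$ that maps to
$T$ over $\A^2$ and on which all the ideals $u\cO_Y+\cO_T(-D)\cO_Y$ are
invertible. By Lemma \ref{decomp}, the torsion-free pullback of $M_j$ to $Y$
is locally $\bigoplus_r(1,d_r/u)\cO_Y$ for $j>0$. Hence $Y$ flattens every
$F^e_*R$.
\end{proof}

\begin{cor}\label{colength}
Suppose that $f$ is homogeneous and that the F-blowup sequence of $X_f$ is
bounded. Then there is a finite set $\Sigma\subset k$ such that, for every $q$
and every $0<j<q$, the number
$$\length S/\bigl(f^j,\,(y-tx)^q,\,x^{2q}\bigr)$$
is the same for all $t\in k\setminus\Sigma$.
\end{cor}

\begin{proof}
Put $\tau=y/x$, and let $\cO_t=k[x,\tau]_{(x,\tau-t)}$, a local ring of the
blowup of the origin. The birational map from this blowup to the surface $T$
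of Theorem \ref{criterion} is defined outside finitely many points. So there
is a finite set $\Sigma$ such that, for $t\notin\Sigma$, we have $f(1,t)\ne0$
and all the ideals $I_r(A_{q,j})\cO_t$ are principal.

For such $t$, the element $f$ is a power of $x$ times a unit of $\cO_t$. Hence
$A_{q,j}$ is equivalent over $\cO_t$ to $\diag(x^{b_1},\dots,x^{b_N})$. The
exponents $b_r$ are determined at the generic point of the exceptional curve,
so they do not depend on $t$. Since $S/(y-tx,x^2)=\cO_t/(\tau-t,x^2)$, we get
$$F^e_*\Bigl(S/\bigl(f^j,(y-tx)^q,x^{2q}\bigr)\Bigr)
\cong\operatorname{Coker}(A_{q,j})\otimes_S\cO_t/(\tau-t,x^2).$$
The right side has length $\sum_r\min\{b_r,2\}$, and $F^e_*$ preserves length
because $k$ is perfect.
\end{proof}

\section{F-blowups of cones over pointed curves}

Let $C$ be a smooth projective curve of genus $g\ge1$, and let $o\in C$ be a
closed point. For $m\ge0$ consider the evaluation map
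$$\ev_m\colon H^0(C,F^e_*\cO_C(mo))\otimes_k\cO_C\longrightarrow F^e_*\cO_C(mo),$$
and denote its cokernel by $\cC_m$.

\begin{lem}\label{torsion}
Assume that $q\ge2g$.
\begin{enumerate}
\item If $m<q$, then $\ev_m$ is the inclusion of a subbundle. If
$m\ge q+2g-1$, then $\ev_m$ is surjective.
\item If $m\ge q$, then every fiber of $\cC_m$ has dimension at most $g$.
\item For some $m$ with $q\le m\le q+2g-1$, the torsion subsheaf of $\cC_m$
has length at least $q$.
\end{enumerate}
\end{lem}

\begin{proof}
The fiber of $\ev_m$ at a closed point $P$ is the restriction of sections of
$\cO_C(mo)$ to the subscheme $qP$. Its kernel is $H^0(\cO_C(mo-qP))$, and its
cokernel embeds in $H^1(\cO_C(mo-qP))$. This proves (1) and (2).

We prove (3). Since $\chi(F^e_*\cO_C(mo))=m+1-g$, the rank $q$ bundle
$F^e_*\cO_C(mo)$ has degree $m+1-g+q(g-1)$. Also $h^0(\cO_C((q-1)o))=q-g$.
Thus $\cC_{q-1}$ is a vector bundle of rank $g$ and degree $g(q-1)$, whereas
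$\cC_{q+2g-1}=0$.

Let $m\ge q$. When we pass from $\ev_{m-1}$ to $\ev_m$, the source grows by a
copy of $\cO_C$ and the target grows by a copy of $k(o)$. The induced map
$\cO_C\to k(o)$ is surjective. The snake lemma gives an exact sequence
$$\cO_C(-o)\longrightarrow\cC_{m-1}\longrightarrow\cC_m\longrightarrow0.$$
Write $\overline{\cC}_m$ for $\cC_m$ modulo torsion. If the map
$\cO_C(-o)\to\overline{\cC}_{m-1}$ is zero, then
$\overline{\cC}_m=\overline{\cC}_{m-1}$. Otherwise let $L$ be the saturation of
its image, and let $l$ be the length of $L/\cO_C(-o)$. Then $\deg L=l-1$ and
$\overline{\cC}_m=\overline{\cC}_{m-1}/L$. Moreover, the torsion subsheaf of
$\cC_m$ maps onto $L/\cO_C(-o)$.

Comparing ranks, we see that the second case occurs for exactly $g$ values of
$m$ in $[q,q+2g-1]$. Comparing degrees, the corresponding $g$ numbers $l-1$ add
up to $g(q-1)$. Hence $l\ge q$ for one of them.
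\end{proof}

\begin{thm}\label{cone}
Let $B=\bigoplus_{m\ge0}H^0(C,\cO_C(mo))$. Then the F-blowup sequence of
$Z=\Spec B$ is unbounded.
\end{thm}

\begin{proof}
Let $\pi\colon\widetilde Z=\Spec_C\bigoplus_{m\ge0}\cO_C(mo)\to C$ be the
projection. The natural map $\widetilde Z\to Z$ is a resolution, and we
identify $C$ with the zero section. By the projection formula,
$$F^e_*\cO_{\widetilde Z}=\bigoplus_{i=0}^{q-1}\pi^*F^e_*\cO_C(io),$$
where the $i$-th summand collects the degrees $m\equiv i\pmod q$. The
torsion-free pullback of $F^e_*B$ is the subsheaf generated by global sections.
So it is a direct sum of subsheaves $\cM_i\subseteq\pi^*F^e_*\cO_C(io)$.

Let $q\ge2g$. Take $m$ as in Lemma \ref{torsion} (3), and put $i=m-q$, so that
$0\le i\le2g-1$. For $n\ge0$, let $\cG_n\subseteq F^e_*\cO_C(io)$ be the image
of $\ev_{i+nq}$ twisted by $\cO_C(-no)$. By Lemma \ref{torsion} (1), $\cG_0$ is
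a subbundle and $\cG_2=F^e_*\cO_C(io)$. Put
$$\cQ=F^e_*\cO_C(io)/(\cG_0+\cG_1).$$
This is the quotient of $\cC_m(-o)$ by the image of $\cG_0$. Multiplication by
$1\in H^0(\cO_C(o))$ shows that $\cG_0(-o)\subseteq\cG_1$. So that image has
length at most $\operatorname{rank}\cG_0\le i+1\le2g$. Hence the torsion of
$\cQ$ has length at least $q-2g$. By Lemma \ref{torsion} (2), at each point it
is a sum of at most $g$ cyclic modules.

Let $P\in C$ be a closed point, let $s$ be a uniformizer at $P$, and let $\xi$
be a local generator of $\cO_C(o)$. Then $s,\xi$ are regular parameters of
$\cO=\cO_{\widetilde Z,P}$, and
$$\cM_{i,P}=\cO\,\cG_{0,P}+\xi\,\cO\,(\cG_0+\cG_1)_P+\xi^2\,\cO\,\cG_{2,P}.$$
Choose a basis of $\cG_{2,P}$ that extends a basis of $\cG_{0,P}$ and puts the
inclusion $(\cG_0+\cG_1)_P/\cG_{0,P}\subseteq\cG_{2,P}/\cG_{0,P}$ in diagonal
form. In this basis we see that each cyclic summand $\cO_{C,P}/(s^a)$ of
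$\cQ_P$, with $a\ge1$, gives a direct summand $\xi\cdot(s^a,\xi)$ of
$\cM_{i,P}$.

Now suppose that a modification $Y$ of $Z$ dominates all the $\FB_e(Z)$. We may
assume that it also dominates $\widetilde Z$. For each pair $(P,a)$ as above,
the ideal $(s^a,\xi)$ becomes invertible on $Y$. Let $w_{P,a}$ be the monomial
valuation with $w_{P,a}(s)=1$ and $w_{P,a}(\xi)=a$. The function $\xi/s^a$ is a
unit at the center of $w_{P,a}$ on $Y$, and its residue is transcendental over
$k$. So $w_{P,a}$ appears on $Y$.

Distinct pairs give distinct exceptional valuations. Therefore only finitely
many pairs $(P,a)$ occur as $q$ varies. For a given $q$, each pair occurs at
most $g$ times. This bounds the length of the torsion of $\cQ$ independently of
$q$, a contradiction.
\end{proof}

\section{Behavior of boundedness under restriction}

\begin{lem}\label{restriction}
Let $Z$ be a closed subvariety of $X$ that meets the regular locus of $X$.
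Suppose that, for every $e$, the sheaf $F^e_*\cO_Z$ is isomorphic to a direct
summand of $(F^e_*\cO_X\otimes\cO_Z)/\text{\rm torsion}$. If the F-blowup
sequence of $X$ is bounded, then so is that of $Z$.
\end{lem}

\begin{proof}
Let $Y\to X$ dominate all the $\FB_e(X)$. The regular local ring $\cO_{X,Z}$ is
dominated by a valuation ring of $k(X)$ with the same residue field $k(Z)$: take
the lexicographic order of vanishing along a regular system of parameters. Its
center $Z'\subseteq Y$ is a modification of $Z$.

The torsion-free pullback of $F^e_*\cO_X$ to $Y$ is locally free of rank
$q^{\dim X}$. Its restriction to $Z'$ is a quotient of the pullback of
$F^e_*\cO_X\otimes\cO_Z$. The latter also has rank $q^{\dim X}$, because
$F^e_*\cO_X$ is free at the generic point of $Z$. So the kernel is torsion.
Hence $Z'$ flattens $F^e_*\cO_X\otimes\cO_Z$, and therefore $F^e_*\cO_Z$, for
every $e$.
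\end{proof}

\begin{prop}\label{transfer}
Let $S$ be a polynomial ring over $k$ and let $0\ne f\in S$. Suppose that the
F-blowup sequence of $X_f$ is bounded.
\begin{enumerate}
\item If $p$ is odd and $f$ is not a square, then the F-blowup sequence of
$\Spec S[z]/(z^2-f)$ is bounded.
\item If $f$ is irreducible, then the F-blowup sequence of $\Spec S/(f)$ is
bounded.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $B=S[z]/(z^2-f)$, and let $\sigma\colon R\to B$ send both $u$ and $v$
to $z$. The subvariety $\Spec B=\{u=v\}$ meets the regular open set
$\{u\ne0\}$. Let $n_0=(q-1)/2$ and $j=n_0+1$. The two integers congruent to
$-j$ modulo $q$ of least absolute value are $n_0$ and $-n_0-1$. Since
$\sigma(R_n)=Sz^{|n|}$, we have
$$\sigma\Bigl(\bigoplus_{n\equiv-j\,(q)}R_n\Bigr)=Sz^{n_0}+Sz^{n_0+1}=z^{n_0}B.$$
Thus $\sigma$ induces a surjection $M_j\otimes_RB\to F^e_*(z^{n_0}B)\cong
F^e_*B$. Both sides have rank $N$ by Lemma \ref{decomp}, so the kernel is
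torsion. Now apply Lemma \ref{restriction}.

(2) We have $S/(f)=R/(u,v)$. The prime $(u,v)$ has height two, so $R$ is
regular at this prime. Moreover
$F^e_*R\otimes_RR/(u,v)=F^e_*(R/(u^q,v^q))$. The component of degree $1-q$ of
$R/(u^q,v^q)$ is
$$R_{1-q}/(v^qR_1+u^qR_{1-2q})=Sv^{q-1}/Sfv^{q-1}\cong S/(f).$$
Hence $F^e_*(S/(f))$ is a direct summand of $F^e_*R\otimes_RR/(u,v)$, and
Lemma \ref{restriction} applies again.
\end{proof}

\begin{thm}\label{odd}
Let $p$ be odd, let $g\ge1$, and let $\lambda_1,\dots,\lambda_{2g+1}\in k$ be
distinct. Then the F-blowup sequence of the threefold
$$uv=(y-\lambda_1x^2)\cdots(y-\lambda_{2g+1}x^2)$$
is unbounded.
\end{thm}

\begin{proof}
Let $f$ be the right side. Let $C$ be the smooth projective model of
$\eta^2=\prod_i(\tau-\lambda_i)$, and let $o$ be its point at infinity. Then $C$
has genus $g$. The space $H^0(\cO_C(mo))$ has a basis consisting of the $\tau^l$
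with $2l\le m$ and the $\eta\tau^l$ with $2l+2g+1\le m$. Setting $y=\tau x^2$
and $z=\eta x^{2g+1}$, we obtain
$$\bigoplus_{m\ge0}H^0(\cO_C(mo))\,x^m=k[x,y,z]/(z^2-f).$$
The assertion follows from Theorem \ref{cone} and Proposition
\ref{transfer} (1).
\end{proof}

\section{Characteristic two and the main theorem}

In characteristic two the double cover $z^2=f$ is inseparable, and we use
Corollary \ref{colength} instead. As in the work of Monsky and Teixeira
\cite{MT}, we read off the relevant colengths from the syzygies of three
binary forms.

Let $p=2$, let $S=k[x,y]$, and let $f=\prod_{i=1}^6(y-\lambda_ix)$ with distinct
$\lambda_i\in k$. Let $a_s(\tau)$ be the quotient in the division of
$f(1,\tau)$ by $\tau^2-s$. It is a polynomial in $s$ and $\tau$. For a power
$Q\ge2$ of two, put
$$\Delta_Q(s)=\det\bigl(1,\ \lambda_i,\ \lambda_i^2,\ a_s(\lambda_i)^Q,\
\lambda_ia_s(\lambda_i)^Q,\ \lambda_i^2a_s(\lambda_i)^Q\bigr)_{1\le i\le6}.$$
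Thus $\Delta_Q(s)=0$ if and only if there are polynomials $h(\tau),r(\tau)$ of
degree at most two, not both zero, such that
$$h(\lambda_i)\,a_s(\lambda_i)^Q=r(\lambda_i)\qquad(1\le i\le6).\eqno(5.1)$$

\begin{lem}\label{det}
Let $q=2Q$ and $t\in k$. Then $S/(f^{Q-1},(y-tx)^q,x^{2q})$ has length
$2q^2-9$ if and only if $\Delta_Q(t^2)\ne0$.
\end{lem}

\begin{proof}
Put $\ell=y-tx$, $I=(\ell^q,x^{2q})$ and $J=I:f^{Q-1}$. The length in question
is $2q^2-\length S/J$. The syzygy module of $\ell^q,x^{2q},f^{Q-1}$ is free of
rank two, and the degrees of its generators add up to $3q+6(Q-1)=12Q-6$. The
last components of these two syzygies generate $J$. If $J\ne S$, they form a
regular sequence, and their degrees add up to $12Q-6-12(Q-1)=6$. It follows
that $\length S/J=9$ if and only if $J$ contains no nonzero quadratic form.

Write $f=a\ell^2+bx^4$ with forms $a,b$ of degrees $4,2$, where
$a(1,\tau)=a_{t^2}(\tau)$. Then $f^Q=a^Q\ell^q+b^Qx^{2q}$. Suppose that
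$hf^{Q-1}=G\ell^q+Hx^{2q}$ for a nonzero quadratic form $h$ and forms $G,H$.
Multiplying by $f$ gives
$$(ha^Q+fG)\ell^q=(hb^Q+fH)x^{2q}.$$
Hence $ha^Q+fG=rx^{2q}$ for a quadratic form $r$. Evaluating at
$(1,\lambda_i)$, we obtain (5.1) with $s=t^2$.

Conversely, regard a nonzero solution $(h,r)$ of (5.1) as a pair of quadratic
forms. Then $h\ne0$, and $f$ divides $ha^Q+rx^{2q}$. We have
$$hf^Q=(ha^Q+rx^{2q})\ell^q+(hb^Q+r\ell^q)x^{2q}.$$
Since $f$ is prime to $x$, it also divides $hb^Q+r\ell^q$. Dividing by $f$, we
get $h\in J$.
\end{proof}

\begin{thm}\label{two}
Let $p=2$, let $\varepsilon\in k$ be transcendental over $\F_2$, and let
$\beta\in\F_{64}$ be a primitive ninth root of unity. Put $c=\beta^3$ and
$$f=\bigl(y+(1+\varepsilon)x\bigr)(y^2+xy+x^2)(y^3+cx^3).$$
Then the F-blowup sequence of the threefold $uv=f(x,y)$ is unbounded.
\end{thm}

\begin{proof}
The roots $\lambda_i$ lie in $\F_{64}[\varepsilon]$. Modulo $\varepsilon$ they
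form three pairs $\{\zeta,\beta/\zeta\}$, indexed by the cube roots of unity
$\zeta$. The only root that involves $\varepsilon$ is $1+\varepsilon$. Modulo
$\varepsilon$ we have $f(1,\tau)\equiv(\tau^3+1)(\tau^3+c)$, and so
$$a_s(\tau)\equiv\tau^4+s\tau^2+(1+c)\tau+s^2.\eqno(5.2)$$
Let $Q$ run through the numbers $16\cdot64^n$ with $n\ge0$. Then
$\gamma^Q=\gamma^{16}$ for all $\gamma\in\F_{64}$. We evaluate $\Delta_Q$ at
$s=0$ and at $s=\beta$.

First we show that $\Delta_Q(0)\not\equiv0\pmod\varepsilon$. Set
$\varepsilon=0$. By (5.2), the value $a_0(\lambda)^Q$ is $(c\lambda)^{16}=c\lambda$
if $\lambda^3=1$, and it is $\lambda^{16}=c^2\lambda$ if $\lambda^3=c$. For
$h=h_0+h_1\tau+h_2\tau^2$, the equations (5.1) therefore say that
$$r=c(h_2+h_0\tau+h_1\tau^2)\quad\text{and}\quad
r=c^2(ch_2+h_0\tau+h_1\tau^2).$$
Since $c$ is a primitive cube root of unity, they force $h=r=0$.

Next we show that $\Delta_Q(\beta)$ has a fixed positive $\varepsilon$-adic
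order for all large $Q$. By (5.2), modulo $\varepsilon$ the polynomial
$a_\beta$ takes the value $c\zeta+\beta\zeta^2+\beta^2$ at both members of the
pair indexed by $\zeta$. The difference of two of these values is
$(\zeta+\zeta')(c+\beta(\zeta+\zeta'))$, which is nonzero because
$\beta\notin\F_4$. So their sixteenth powers $\nu_\zeta$ are distinct, and
$a_\beta(\lambda_i)^Q\equiv\nu_\zeta\pmod{\varepsilon^Q}$ on the pair indexed
by $\zeta$. Let $\delta\in\F_{64}[\varepsilon]$ be the determinant obtained
from $\Delta_Q(\beta)$ by replacing each $a_\beta(\lambda_i)^Q$ by the
corresponding $\nu_\zeta$. Then $\delta$ does not depend on $Q$, and
$$\Delta_Q(\beta)\equiv\delta\pmod{\varepsilon^Q}.$$

Let $\theta_\zeta$ be the monic quadratic polynomial that vanishes on the pair
indexed by $\zeta$. The determinant $\delta$ vanishes if and only if there is
$(h,r)\ne(0,0)$ such that $r-\nu_\zeta h$ is a scalar multiple of
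$\theta_\zeta$ for each $\zeta$. The triples $(r-\nu_\zeta h)_\zeta$ are exactly
those that satisfy one linear relation, whose three coefficients are
differences of the $\nu_\zeta$ and hence nonzero. Thus $\delta$ vanishes if and
only if the three $\theta_\zeta$ are linearly dependent. The same criterion
holds modulo $\varepsilon$.

For $\zeta\ne1$ we have $\theta_\zeta=\tau^2+(\zeta+\beta/\zeta)\tau+\beta$, and
these two polynomials span the plane generated by $\tau^2+\beta$ and $\tau$.
The monic polynomial $\theta_1$ has constant term $\beta(1+\varepsilon)$. So it
lies outside this plane, but lies in it modulo $\varepsilon$. Hence $\delta$
has $\varepsilon$-adic order $m$ with $0<m<\infty$, and so does
$\Delta_Q(\beta)$ for $Q>m$.

Extend the $\varepsilon$-adic valuation to a valuation $\val$ of the algebraic
closure of $\F_2(\varepsilon)$ in $k$. Since $\Delta_Q$ is a polynomial in
$s^Q$, we can write
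$$\Delta_Q(s)=\Delta_Q(0)\prod_l(1-s/\rho_l)^Q.$$
Its coefficients lie in $\F_{64}[\varepsilon]$ and $\val\Delta_Q(0)=0$, so
$\val(1/\rho_l)\ge0$ for all $l$. For $Q>m$ we obtain
$m=Q\sum_l\val(1-\beta/\rho_l)$, a sum of nonnegative terms. Therefore
$\Delta_Q$ has a root $\rho$ with
$$0<\val(1-\beta/\rho)\le m/Q.$$
Letting $Q$ grow, we see that the nonzero polynomials $\Delta_Q$ together have
infinitely many roots.

Given a finite set $\Sigma\subset k$, we can thus find $Q$ and
$t,t'\notin\Sigma$ with $\Delta_Q(t^2)=0$ and $\Delta_Q(t'^2)\ne0$. By Lemma
\ref{det}, the conclusion of Corollary \ref{colength} fails for $q=2Q$ and
$j=Q-1$.
\end{proof}

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$d\ge3$. If $k=\overline{\F}_2$, assume that $d\ge4$. Then there is a strongly
F-regular affine hypersurface $X$ of dimension $d$ over $k$ whose F-blowup
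sequence is unbounded, and so does not stabilize. When $d=3$, one can choose
$X$ with an isolated singularity and such that the number of exceptional prime
divisors on the normalization of $\FB_e(X)$ tends to infinity with $e$.
\end{thm}

\begin{proof}
All our examples have the form $X_f$, so they are strongly F-regular by Lemma
\ref{sfr}. For $d=3$, take the threefold of Theorem \ref{odd} or Theorem
\ref{two}. It is singular only at the origin, since the same is true of the
plane curve $f=0$. By Theorem \ref{criterion}, infinitely many exceptional
valuations appear on its F-blowups. As $X$ is F-pure, a valuation that appears
on $\FB_e(X)$ appears on all later F-blowups. This gives the last assertion.

For $d=4$ and any $k$, take an elliptic curve $(C,o)$. A Weierstrass equation
presents the ring $B$ of Theorem \ref{cone} as $k[x,y,z]/(f)$, with $f$
irreducible. By Proposition \ref{transfer} (2), the F-blowup sequence of the
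fourfold $X_f$ is unbounded.

Finally, the restriction of $F^e_*\cO_{X\times\A^1}$ to $X\times\{0\}$ is
$(F^e_*\cO_X)^{\oplus q}$. So unboundedness passes from $X$ to $X\times\A^1$ by
Lemma \ref{restriction}, which settles the case $d>4$.
\end{proof}

\begin{rmk}
The bound $d\ge3$ is sharp by \cite{Ha1}. We do not know whether a strongly
F-regular threefold over $\overline{\F}_2$ can have unbounded F-blowups. The
proof of Theorem \ref{two} does not specialize to that field, because it uses
a nontrivial valuation on the field generated by the coefficients of $f$.
\end{rmk}

\end{document}
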